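\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Stab}{S^2\times S^2}
\newcommand{\Twist}{\mathbb CP^2\#\overline{\mathbb CP^2}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{question}{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Exotic surfaces are internally and externally stably isotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

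\begin{document}

\begin{abstract}
We prove that two topologically isotopic smooth surfaces in a compact smooth 4-manifold become smoothly isotopic after finitely many external stabilizations with $\Stab$, and also after finitely many trivial internal stabilizations. Nothing is assumed about fundamental groups, homology classes or orientability. This answers a question of Galvin, Orson and Powell. The main tool strengthens a theorem of Malech: $n$ trivial internal stabilizations can be traded for $n$ external ones, each with either $\Stab$ or $\Twist$, provided that the isotopy matches the added handles. This proviso is not needed for 2-links, nor for connected orientable surfaces whose group is generated by a meridian. An example of genus two shows that it cannot be dropped in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact connected smooth 4-manifold, and a \emph{surface} in $X$ is a compact, properly and smoothly embedded 2-manifold. Neither has to be closed or orientable, and surfaces may be disconnected. Isotopies are ambient and relative to $\partial X$, and they are smooth unless we call them topological. Two surfaces form an \emph{exotic pair} if they are topologically but not smoothly isotopic. One may try to make such surfaces isotopic by enlarging either the surfaces or the ambient manifold.

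\begin{definition}\label{def:int}
Let $Q\subseteq X$ be a 4-ball meeting a surface $\Sigma$ in a standard disk, which lies in an equatorial 3-ball $Q^3$. A \emph{trivial internal stabilization} attaches to this disk an unknotted 1-handle inside $Q^3$. The new surface contains a \emph{meridian} $m$ and a \emph{longitude} $\ell$ of the handle, which meet once and bound disks on its two sides in $Q^3$. A regular neighborhood of $m\cup\ell$ is a punctured torus, called the \emph{added torus}. We write $\Sigma^{(n)}$ for any surface obtained by doing this in $n$ disjoint balls.

Two surfaces $\Sigma_0,\Sigma_1$ are \emph{trivially internally $n$-stably isotopic} if some $\Sigma_0^{(n)}$ is isotopic to some $\Sigma_1^{(n)}$. The isotopy \emph{matches the handles} if it carries the added tori of the first surface onto those of the second.
\end{definition}

\begin{definition}
Let $\cB_n$ be the set of connected sums $B_1\#\cdots\#B_n$ in which each $B_i$ is $\Stab$ or $\Twist$. For $B\in\cB_n$, the surfaces $\Sigma_0,\Sigma_1$ are \emph{$B$-stably isotopic} if they are isotopic in the \emph{external stabilization} $X\#B$, formed away from $\Sigma_0\cup\Sigma_1$.
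\end{definition}

Baykur and Sunukjian \cite{BS} showed that homologous surfaces become isotopic after attaching enough 1-handles, and that trivial handles suffice for exotic pairs whose complements have cyclic fundamental group. On the external side, one stabilization is enough for homologous closed oriented surfaces of equal genus with simply connected complements \cite{AKMRS}. Galvin \cite[Theorem 1.2]{Gal} proved that exotic pairs in a simply connected $X$ are $n(\Stab)$-stably isotopic for some $n$. Galvin, Orson and Powell \cite[Theorem A]{GOP} extended this to orientable $X$ in two cases: when each component of the surface pairs trivially with $H_2(X;\Z/2)$, and when $\pi_1(X)$ belongs to a class containing the free products of classical knot groups. They asked whether it always holds \cite[Question 1.1]{GOP}; see also \cite{GK}.

Malech \cite[Theorem A]{Mal} related the two kinds of stabilization (an earlier comparison is \cite[Lemma 3.2]{HKM}). His theorem concerns surfaces which agree near a loop $\gamma$ and which become isotopic, relative to a neighborhood of $\gamma$, after one trivial stabilization across $\gamma$. It states that they are $B$-stably isotopic for all $B$ in a possibly empty subset of $\cB_1$, determined by the nullhomotopies of push offs of $\gamma$.

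\subsection{Main results}
Our first theorem needs no fixed loop, allows any number of handles, and leaves the choice of $B$ free. Call a loop on a surface $\Sigma$ \emph{null} if it has a push off which is nullhomotopic in $X\sm\Sigma$.

\begin{mainthm}\label{A}
Let $\Sigma_0,\Sigma_1\subseteq X$ be trivially internally $n$-stably isotopic. Assume one of the following:
\begin{enumerate}
\item the isotopy matches the handles;
\item $\Sigma_0$ and $\Sigma_1$ are unions of spheres and disks;
\item $\Sigma_0$ is connected and orientable, and every loop on it is null (as happens when $\pi_1(X\sm\Sigma_0)$ is generated by a meridian).
\end{enumerate}
Then $\Sigma_0$ and $\Sigma_1$ are $B$-stably isotopic for every $B\in\cB_n$.
\end{mainthm}

Theorem \ref{A} is proved in Section \ref{sec:A}. It is deduced from Theorem \ref{thm:dual}, which also contains Malech's theorem. Our second result says that hypothesis (1) can be met, for some $n$, by every exotic pair.

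\begin{mainthm}\label{B}
Let $\Sigma_0,\Sigma_1\subseteq X$ be topologically isotopic surfaces. There is an $n$ such that
\begin{itemize}
\item $\Sigma_0,\Sigma_1$ are trivially internally $n$-stably isotopic, by an isotopy which matches the handles;
\item $\Sigma_0,\Sigma_1$ are $B$-stably isotopic for every $B\in\cB_n$, in particular for $B=n(\Stab)$.
\end{itemize}
\end{mainthm}

The first point removes the hypothesis on the fundamental group from the result of \cite{BS} on exotic pairs. The second answers the question of \cite{GOP}. Theorem \ref{B} follows from a characterization of stable isotopy, proved in Section \ref{sec:C}.

\begin{definition}
A \emph{concordance} from $\Sigma_0$ to $\Sigma_1$ is a properly embedded copy $C\subseteq X\times I$ of $\Sigma_0\times I$, smooth or locally flat, which has ends $\Sigma_0\times\{0\}$ and $\Sigma_1\times\{1\}$ and is a product along $\partial X\times I$. It is \emph{split} if there is a homomorphism $\rho:\pi_1((X\times I)\sm C)\to G$ to some group $G$ whose restrictions to $\pi_1(X\sm\Sigma_0)$ and $\pi_1(X\sm\Sigma_1)$ are isomorphisms.
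\end{definition}

\begin{mainthm}\label{C}
For surfaces $\Sigma_0,\Sigma_1\subseteq X$ the following are equivalent:
\begin{enumerate}
\item for some $n$ they are trivially internally $n$-stably isotopic, by an isotopy which matches the handles;
\item for some $n$ they are $n(\Stab)$-stably isotopic;
\item they are joined by a smooth split concordance;
\item they are joined by a locally flat split concordance.
\end{enumerate}
\end{mainthm}

In Section \ref{sec:appl} we apply Theorem \ref{A} to several of the families studied in \cite{Mal}. In particular, the tori of Hoffman and Sunukjian \cite{HS} are unknotted in $X\#(\Stab)$, which answers \cite[Question A]{Mal}.

\subsection{The role of the hypotheses}
It is natural to hope that Theorem \ref{A} holds without any of (1)--(3). Section \ref{sec:D} shows that it does not.

\begin{mainthm}\label{D}
There are closed connected orientable surfaces $\Sigma_0,\Sigma_1$ of genus two, in a closed simply connected 4-manifold $X$, which are trivially internally $1$-stably isotopic, but such that $(X\#B,\Sigma_0)$ and $(X\#B,\Sigma_1)$ are not diffeomorphic for any closed simply connected $B$.
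\end{mainthm}

Auckly \cite[Question 1.10]{Auc} asked whether surfaces related by one internal stabilization can require many external ones. For a trivial stabilization, Theorem \ref{A} excludes this in cases (1)--(3), while in Theorem \ref{D} no finite number is enough.

The number of summands in Theorem \ref{A} is optimal for $n=1$, as the exotic pairs of Section \ref{sec:appl} show. There is no bound in the opposite direction \cite{Auc}. In Theorem \ref{B} one cannot always take $n=1$ \cite{HKM}, and the analogous statement for equivalence of pairs in place of isotopy is false in nonorientable 4-manifolds \cite{GK}.

\subsection{Open questions}
Our proof gives no bound for $n$ in Theorem \ref{B}. Also, the pair in Theorem \ref{D} is not exotic, so the following is not settled here, even for nonorientable surfaces with group $\Z/2$.

\begin{question}
If an exotic pair is trivially internally $n$-stably isotopic, is it $n(\Stab)$-stably isotopic for the same $n$?
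\end{question}

\subsection{Notation and conventions}
Being $B$-stably isotopic does not depend on the ball used for the connected sum, because $X\sm(\Sigma_0\cup\Sigma_1)$ is connected and each $B\in\cB_n$ has an orientation reversing diffeomorphism. It depends only on the isotopy classes of $\Sigma_0$ and $\Sigma_1$ in $X$, because a surface moving by an isotopy misses some small ball.

A \emph{curve} on a surface is simple, closed, two-sided and interior. A \emph{system} is a finite ordered family of disjoint curves. Systems $a$ and $b$ of the same size are \emph{dual} if $a_i$ meets $b_i$ transversely in one point and misses $b_j$ for $j\ne i$. A \emph{slide} replaces a curve of a system by its band sum with a parallel copy of another, along an arc which otherwise misses the system.

A disk bounded by a framed loop in $X$ may be singular. Make it an immersion. We call it \emph{even} if the framing is homotopic to the one given by the inward normal of the loop in the disk and a trivialization of the normal bundle of the disk, and \emph{odd} otherwise. This depends only on the homotopy class of the disk relative to the boundary. We write $X_L$ for the result of surgery on a framed link $L$. Surgery on an unknot in a ball adds a summand $\Stab$ if its standard disk is even, and $\Twist$ if it is odd \cite[Section 5.2]{GS}.

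\section{Trading internal for external stabilizations}\label{sec:A}

\subsection{The main idea}
Suppose that $F$ is a trivial stabilization of both $\Sigma_0$ and $\Sigma_1$, and that a curve $a\subseteq F$ runs once over each of the two handles. As Malech observed \cite[Section 2.1]{Mal}, surgery on a push off of $a$ creates a compressing disk for $F$. This disk cancels either handle, so $\Sigma_0$ and $\Sigma_1$ are isotopic in the surgered manifold. If the push off is nullhomotopic, that manifold is identified with $X\#B$ in two ways, one adapted to each surface. We show that the two identifications can be chosen to be isotopic. It then remains to find $a$, and this is a problem about curves on $F$.

\subsection{Belt systems}
A \emph{compressing disk} for a surface $F$ is an embedded disk $D$, normal to $F$ along $\partial D$, with a thickening $h=D\times[-1,1]\subseteq X$ that meets $F$ exactly in $\partial D\times[-1,1]$. Replacing this annulus by $D\times\{\pm1\}$ gives a surface $F/D$. Conversely, $F$ is obtained from $F/D$ by attaching the 1-handle $h$, whose \emph{belt} is $\partial D$. We use the same notation for a union of disjoint compressing disks.

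Put $S=F/D$. The handles are thickened arcs, so $\pi_1(X\sm(S\cup h))\cong\pi_1(X\sm S)$, and inclusion defines a map
\[
\iota:\pi_1(X\sm S)\longrightarrow\pi_1(X\sm F).
\]
It is onto, and each handle adds one relation: the meridians of $S$ at the two feet become equal after transport along the core. This is van Kampen's theorem; see \cite[Lemma 9]{Boy}.

\begin{definition}
A system $b$ on $F$ is a \emph{belt system over $\Sigma$} if it is given as the boundary of disjoint compressing disks $D$ with $F/D$ isotopic to $\Sigma$. It is \emph{faithful} if $\iota$ is an isomorphism. It is \emph{trivial} if an isotopy carries $F$ to some $\Sigma^{(n)}$ and each $b_i$ to $m_i$ or $\ell_i$, with its standard disk.
\end{definition}

Trivial belt systems are faithful.

\begin{lem}\label{lem:belts}
Let $b=(b_1,\dots,b_n)$ be a system on $F$.
\begin{enumerate}
\item If $b_1$ bounds a compressing disk $D_1$ and $(b_2,\dots,b_n)$ is a belt system of $F/D_1$ over $\Sigma$, then $b$ is a belt system of $F$ over $\Sigma$. Its map $\iota$ is the composite of the two given ones.
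\item A slide turns a belt system over $\Sigma$ into a belt system over $\Sigma$ with the same map $\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By general position the disks bounded by $b_2,\dots,b_n$ miss the core of the handle $D_1\times[-1,1]$. Shrink this handle towards its core.

(2) Let $P\subseteq F$ be a regular neighborhood of the two curves, say $b_1,b_2$, and the arc of the slide. The normal directions in which $D_1$ and $D_2$ leave $F$ extend to a nowhere zero normal field on the pair of pants $P$. Thicken $P$ slightly in this direction and add the thickened disks $D_1,D_2$. The result is a 3-ball $W$ which meets $F$ in $P\subseteq\partial W$ and misses the other disks. The three boundary parallel curves of $P$ bound disjoint disks in $W$. Compressing along any two of them replaces $P$ by three disjoint disks in $W$ with boundary $\partial P$, and such a triple is unique up to isotopy. Loops in the complement of the compressed surface can be pushed off $W$, so $\iota$ is unchanged.
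\end{proof}

The next lemma is a form of Boyle's classification of 1-handles \cite{Boy} which keeps track of curves. Its last assertion is related to the description of the mapping classes of the unknotted torus in \cite{Mon}.

\begin{lem}\label{lem:recognize}
Let $b=\partial D$ be a faithful belt system on $F$, and put $S=F/D$. Let $a$ be a system of null curves dual to $b$, and let $T_i\subseteq F$ be a regular neighborhood of $a_i\cup b_i$. There is an isotopy, fixing $F\sm\bigcup T_i$, which carries $F$ to some $S^{(n)}$ and the $T_i$ to the added tori, so that
\[
b_i=m_i,\qquad a_i=\ell_i+e_im_i\qquad(e_i\in\Z).
\]
By changing the isotopy, each $e_i$ can be changed by any even number.
\end{lem}

\begin{proof}
Compression turns the $T_i$ into disjoint disks $d_i\subseteq S$. The curve $a_i$ consists of an arc on the handle $h_i$ and an arc $\beta_i\subseteq d_i$. Choose a normal field $v_i$ along $a_i$ that gives a nullhomotopic push off. After a homotopy, $v_i$ is the outward normal of $h_i$ along the first arc. At the ends of $\beta_i$ it then points in the direction in which $h_i$ leaves $S$. Extend $v_i|_{\beta_i}$ over $d_i$, and let $h_i'$ be the standard handle in the thickening of $d_i$ along $v_i$, with the same feet as $h_i$ and with longitude running along $\beta_i$. Since $T_i$ is orientable, we may assume that $h_i$ and $h_i'$ agree near their feet as embeddings of $D^2\times[-1,1]$, and that $\{1\}\times[-1,1]$ runs along $a_i$ and $\ell_i$ respectively.

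The loop formed by the cores of $h_i$ and $h_i'$ is homotopic in $X\sm S$ to the push off of $a_i$. By faithfulness it is nullhomotopic in $X\sm S$. Thus the two families of cores are homotopic relative to their ends, and by general position they are isotopic in $X\sm S$.

Once its core and ends are fixed, a parametrized handle is determined by a field of 2-frames in the rank three normal bundle of the core. Since $\pi_1(SO(3))=\Z/2$, there are two such fields up to homotopy, and they differ by a full rotation of the factor $D^2$. This rotation preserves the handle as a set and twists $a_i$ once along $b_i$. Both assertions follow.
\end{proof}

\subsection{From loop surgery to connected sum}
Let $L\subseteq X$ be a link. We denote by $\Emb(L,X)\subseteq\Map(L,X)$ the spaces of smooth embeddings and smooth maps of $L$ into the interior of $X$, based at the inclusion. The following argument is the familiar description of loops of embeddings by spinning; compare \cite{Dax,BG}.

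\begin{lem}\label{lem:spin}
If $S$ is a surface disjoint from $L$, then the kernel of $\pi_1\Emb(L,X)\to\pi_1\Map(L,X)$ lies in the image of $\pi_1\Emb(L,X\sm S)$.
\end{lem}

\begin{proof}
A loop in the kernel bounds a two-parameter family of maps. Generically these are embeddings, apart from finitely many immersions with one double point, where the branches have distinct tangent lines and the family is transverse. So the loop is a product of loops $q\lambda q^{-1}$, where $q$ is a path of embeddings from $L$ to a link $L'$ and $\lambda$ is a small circle around one of these immersions.

The loop $\lambda$ swings one strand of $L'$ once around another. Up to homotopy, only a thin finger of the first strand moves, so $\lambda$ is supported in an arbitrarily small neighborhood of an arc $\alpha'$ joining the two strands. Extend $q$ to an ambient isotopy $\theta_t$. Then $q\lambda q^{-1}$ is homotopic to $\theta_1^{-1}\circ\lambda$, which is supported near the arc $\alpha=\theta_1^{-1}(\alpha')$. A small isotopy fixing $L$ moves $\alpha$ off $S$, and hence moves this loop into $\Emb(L,X\sm S)$.
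\end{proof}

\begin{prop}\label{prop:sum}
Let $L=L_1\cup\dots\cup L_n$ be a framed link disjoint from surfaces $S_0$ and $S_1$. Suppose that each $L_i$ bounds a disk in $X\sm S_0$ and a disk in $X\sm S_1$ which are homotopic in $X$ relative to the boundary. Let $B_i$ be $\Stab$ if these disks are even, and $\Twist$ if they are odd. If $S_0$ and $S_1$ are isotopic in $X_L$, then they are $(B_1\#\cdots\#B_n)$-stably isotopic.
\end{prop}

\begin{proof}
Let $U$ be an unlink in a ball disjoint from $S_0\cup S_1$. For $s=0,1$ define a path $p_s$ from $L$ to $U$ in $\Map(L,X\sm S_s)$ as follows. Contract each $L_i$ across its disk to a fixed point of $L_i$, move this point into the ball along a fixed path in $X\sm(S_0\cup S_1)$, and expand it across the standard disk of $U_i$. The paths $p_0,p_1$ are homotopic in $\Map(L,X)$ relative to their ends. By general position we may take $p_s$ in $\Emb(L,X\sm S_s)$. By Lemma \ref{lem:spin}, after composing $p_1$ with a loop in $\Emb(L,X\sm S_1)$, the two paths are homotopic in $\Emb(L,X)$ relative to their ends.

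Transport the framing of $L$ along $p_0$. The standard disk of $U_i$ then has the same parity as the disks of $L_i$, so $X_U=X\#B_1\#\cdots\#B_n$. Lift the homotopy from $p_0$ to $p_1$ to framed links, relative to both ends. Thickening slightly, we regard $p_0,p_1$ as homotopic paths of embeddings of a tubular neighborhood $\nu L$, with $p_s$ avoiding $S_s$.

Extend $p_s$ to an ambient isotopy fixing $S_s$, and let $\psi_s$ be its final map. Restriction from diffeomorphisms of $X$ to embeddings of $\nu L$ is a fibration. As the paths are homotopic, $\psi_0$ and $\psi_1$ are isotopic relative to $\nu L$. They therefore induce isotopic diffeomorphisms $\Psi_0,\Psi_1:X_L\to X_U$. In $X_U$ we obtain isotopies
\[
S_0=\Psi_0(S_0)\simeq\Psi_0(S_1)\simeq\Psi_1(S_1)=S_1.\qedhere
\]
\end{proof}

\subsection{Common dual curves}
A framing $(u,v,w)$ of a curve $a\subseteq F$ is \emph{adapted} if $u$ is tangent to $F$ and $v,w$ are normal to $F$. We write $\bar a$ for the push off of $a$ along $v$, with the induced framing.

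\begin{thm}\label{thm:dual}
Let $F\subseteq X$ have trivial belt systems $b^0$ over $\Sigma_0$ and $b^1$ over $\Sigma_1$. Let $a=(a_1,\dots,a_n)$ be a system dual to both, with adapted framings, such that each $\bar a_i$ bounds a disk $E_i$ in $X\sm F$. Let $B_i$ be $\Stab$ if $E_i$ is even, and $\Twist$ if it is odd. Then $\Sigma_0$ and $\Sigma_1$ are $(B_1\#\cdots\#B_n)$-stably isotopic.
\end{thm}

\begin{proof}
Let $D^s_i$ be the compressing disks for $b^s$, let $h_i^s$ be their thickenings, taken very thin, and put $S_s=F/D^s$. We may assume that the points $a_i\cap b_i^0$ and $a_i\cap b_i^1$ are distinct. After a homotopy of the adapted framing, at the point $a_i\cap b_i^s$ the vector $v$ is opposite to the direction in which $D_i^s$ leaves $F$. Then $L=\bigcup\bar a_i$ misses all the handles, and hence misses $S_0\cup S_1$. We check the hypotheses of Proposition \ref{prop:sum}.

\emph{The surfaces are isotopic in $X_L$.} The annulus from $a_i$ to $\partial\nu\bar a_i$ is capped off by $D^2\times\{-v\}$ in the new copy of $D^2\times S^2$. The resulting disk $\Delta_i$ can be thickened in the direction $u$, so it is a compressing disk for $F$ in $X_L$. Its thickening meets $h_i^s$ in a square around $a_i\cap b_i^s$ and misses $h_j^s$ for $j\neq i$. The union of $h_i^s$ and the thickened $\Delta_i$ is thus a 3-ball. It meets $S_s$ in a disk in its boundary, formed by the two feet of $h_i^s$ and a band along $a_i$. Pushing these disks across these balls turns $S_s$ into $F/\Delta$. Hence both $S_0$ and $S_1$ are isotopic to $F/\Delta$ in $X_L$.

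\emph{Each $E_i$ is homotopic into $X\sm S_s$ relative to its boundary.} Fix $s$. Since $b^s$ is trivial, $F$ and $S_s$ agree outside $n$ disjoint 4-balls. Each such ball $Q$ contains one handle $h$ and meets $S_s$ in an unknotted disk. Let $\nu h$ be a small open neighborhood of $h$ that misses $L$. Linking number with $S_s\cap Q$ defines a homotopy equivalence $Q\sm S_s\simeq S^1$. On $Q\sm(S_s\cup\nu h)$ it agrees with linking number with $F\cap Q$, since the two oriented surfaces differ by $\partial h$. Therefore the inclusion $Q\sm(S_s\cup\nu h)\to Q\sm S_s$ extends to a map $Q\sm F\to Q\sm S_s$.

Together with the identity outside the balls, these maps give $r_s:X\sm F\to X\sm S_s$. By the straight line homotopy in each ball, $r_s$ is homotopic in $X$ to the inclusion, relative to $L$. So $r_0(E_i)$ and $r_1(E_i)$ are the disks required in Proposition \ref{prop:sum}.
\end{proof}

\begin{rem}
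In the setting of \cite[Theorem A]{Mal}, apply the given isotopy to the first surface, so that the two stabilizations coincide. The loop $\gamma$ is dual to the longitudes of both handles. A nullhomotopy of its push off in the complement of the original surfaces can be made to miss the core of the second handle. Thus that theorem follows from Theorem \ref{thm:dual} with $n=1$ and $a_1=\gamma$.
\end{rem}

\subsection{Moving a belt}

\begin{lem}\label{lem:move}
Let $P\subseteq F$ be a connected orientable subsurface on which every loop is null. Let $b,c\subseteq P$ be curves, neither of which separates $P$, and suppose that $b=\partial D$ is a faithful belt. Then there is a faithful belt $b'=\partial D'\subseteq P$ dual to $c$, such that $F/D'$ is isotopic to $F/D$ relative to $F\sm P$.
\end{lem}

\begin{proof}
Suppose that $a,a'\subseteq P$ are dual to $b$ and differ by one Dehn twist along $b$. By Lemma \ref{lem:recognize}, one of them is the longitude of a trivial handle on $F/D$. That curve is a faithful belt which does not separate $P$, and compressing it gives $F/D$ up to isotopy relative to $F\sm P$. So it may replace $b$.

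Make $b,c$ transverse and put $k=|b\cap c|$. If $k=1$ we are done. If $k=0$, then either $P\sm(b\cup c)$ is connected, or it has two components, each adjacent to both curves. In both cases some curve $a$ is dual to $b$ and to $c$. So is its twist $a'$ along $b$, and we are done.

Let $k\ge2$. By induction it suffices to find $a,a'$ which both meet $c$ fewer than $k$ times. Call the components of $b\sm c$ \emph{intervals} and those of $P\sm(b\cup c)$ \emph{regions}. Every region is adjacent to the left or the right side of $b$. Two regions that share an arc of $c$ are adjacent to a common side, namely the one from which that arc starts. Since $P\sm b$ is connected, some region $R$ is adjacent to both sides.

If $R$ were adjacent to only one interval $J$, then $R\cup J$ would be a component of $P\sm c$ that misses the other intervals. This is impossible, as $c$ does not separate. It follows that $R$ is adjacent to the left side of an interval $J$ and to the right side of an interval $J'\ne J$. Join $J$ to $J'$ by a corresponding arc in $R$, and close it up near $b$ by following either of the two arcs of $b$ between its ends. The two resulting curves $a,a'$ are dual to $b$ and differ by one twist along $b$. They meet $c$ in $j$ and $k-j$ points, where $0<j<k$.
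\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $F$ be a surface isotopic to both $\Sigma_0^{(n)}$ and $\Sigma_1^{(n)}$, and let $c$ be the system of meridians of the handles added to $\Sigma_1$.

\medskip\noindent\textbf{Step 1.} \emph{After slides, $c$ is dual to a faithful belt system $b$ over $\Sigma_0$.}

In case (1), begin with the meridians of the handles added to $\Sigma_0$. Apply Lemma \ref{lem:move} to each common added torus in turn. By Lemma \ref{lem:belts}(1), the system remains a faithful belt system over $\Sigma_0$ at each stage.

In cases (2) and (3), every $\Sigma_0^{(j)}$ is orientable and all its loops are null. The system $c$ does not disconnect any component of $F$, and each component contains as many curves of $c$ as handles added to $\Sigma_0$. We prove Step 1 for every system with these two properties, by induction on $n$.

Apply Lemma \ref{lem:move} to the component containing $c_1$. This gives a faithful belt $b_1=\partial D_1$ dual to $c_1$, with $F/D_1$ isotopic to some $\Sigma_0^{(n-1)}$. Slide $c_2,\dots,c_n$ over $c_1$, along arcs of $b_1$, until they miss $b_1$. They now lie outside a regular neighborhood of $b_1\cup c_1$, which becomes a disk in $F/D_1$, and they have the same two properties in $F/D_1$. By induction, after slides they are dual to a faithful belt system $(b_2,\dots,b_n)$ of $F/D_1$ over $\Sigma_0$. These belts and the arcs of the slides can be kept off the disk. Lemma \ref{lem:belts}(1) completes the induction.

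\medskip\noindent\textbf{Step 2.} \emph{Choice of the common dual system.}

By Lemma \ref{lem:belts}(2), $c$ is still a faithful belt system over $\Sigma_1$. The curves $b_i$ and $c_i$ are null, since they bound compressing disks. Let $T_i$ be a regular neighborhood of $b_i\cup c_i$, and apply Lemma \ref{lem:recognize} to both systems. Then $T_i$ is an added torus over $\Sigma_0$, with meridian and longitude $m_i,\ell_i$, and an added torus over $\Sigma_1$, with meridian and longitude $m_i',\ell_i'$. We may arrange that
\[
m_i=b_i,\qquad m_i'=c_i\in\{\ell_i,\ \ell_i+m_i\}.
\]
Given $B=B_1\#\cdots\#B_n\in\cB_n$, choose three curves in each $T_i$ as follows.
\[
\begin{array}{l|c|c|c}
 & a_i & b_i^0 & b_i^1\\ \hline
B_i=\Stab & m_i & \ell_i & m_i'\\
B_i=\Twist,\quad c_i=\ell_i & \ell_i+m_i & m_i & m_i'\\
B_i=\Twist,\quad c_i=\ell_i+m_i & \ell_i+m_i & m_i & \ell_i'
\end{array}
\]
Then $b^s$ is a trivial belt system over $\Sigma_s$, and $a$ is dual to both.

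View $F$ as $\Sigma_0^{(n)}$, so that $T_i$ lies in a 3-ball $Q_i^3$, and push $a_i$ in the direction normal to $Q^3_i$. We obtain an unknot $\bar a_i$ in a parallel 3-ball disjoint from $F$. Its framing is the surface framing, which is $0$ for $m_i$ and $\pm1$ for $\ell_i+m_i$. So it bounds a disk in $X\sm F$ which is even in the first row and odd in the other two. Theorem \ref{thm:dual} finishes the proof. \qed

\section{From concordances to internal stabilizations}\label{sec:C}

\subsection{Strategy}
The trace of a topological isotopy is a split concordance. We smooth it with a theorem of Daher and Powell. This may change the fundamental group of the complement, but the concordance stays split. We then pass to a middle level, as in \cite{BS}; concordances are also used to compare surface exteriors in \cite{Sun}. Since the concordance is abstractly a product, its handles can be arranged in cancelling pairs, and this makes the added tori match. The homomorphism $\rho$ lets us remove minima and maxima and shows that the remaining handles are trivial.

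After adding external collars, we assume that every concordance is a smooth product near the boundary of $X\times I$.

\subsection{Smoothing a split concordance}

\begin{thm}[{\cite[Theorem A]{DP}}]\label{thm:DP}
Let $Y$ be a compact 3-manifold and $Z$ a compact connected smooth 5-manifold, both possibly nonorientable and with boundary. A proper locally flat embedding $Y\to Z$ which is smooth near $\partial Y$ is homotopic relative to the boundary, by an arbitrarily small homotopy, to a smooth embedding.
\end{thm}

\begin{prop}\label{prop:smooth}
Surfaces joined by a locally flat split concordance are joined by a smooth split concordance.
\end{prop}

\begin{proof}
Let $C$ be the concordance and $\rho$ its homomorphism. By \cite{KS}, $C$ has a normal disk bundle $p:N\to C$ with structure group $O(2)$, extending the smooth one near the boundary. Let $E\subseteq N$ be its circle bundle. Theorem \ref{thm:DP} gives a smooth concordance $C'\subseteq N\sm E$ which is homotopic to $C$ in $N$, relative to the boundary.

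We claim that $N\sm C'$ retracts to $E$. It suffices to extend the tautological section of the circle bundle $p^*E$ from $E$ to $N\sm C'$. The fiber is aspherical, so the only obstruction is the relative Euler class, with integer coefficients twisted by the orientation of the bundle. As $p^*E$ is defined on all of $N$, this class is in the image of the second map of the exact sequence
\[
H^2(N,N\sm C')\longrightarrow H^2(N,E)\longrightarrow H^2(N\sm C',E).
\]
The first map is Poincar\'e--Lefschetz dual to $H_3(C',\partial C')\to H_3(N,p^{-1}(\partial C))$, with the corresponding twisted coefficients. This is an isomorphism, because the inclusion is a homotopy equivalence of pairs. Hence the second map is zero, which proves the claim.

Extend by the identity to a retraction $r$ of $(X\times I)\sm C'$ onto the exterior of $C$. It fixes the exteriors of $\Sigma_0$ and $\Sigma_1$. Thus $\rho\circ r_*$ shows that $C'$ is split.
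\end{proof}

\subsection{The middle level of a split concordance}

\begin{prop}\label{prop:middle}
If $\Sigma_0$ and $\Sigma_1$ are joined by a smooth split concordance, then for some $n$ they are trivially internally $n$-stably isotopic, by an isotopy which matches the handles.
\end{prop}

\begin{proof}
Let $C$ be the concordance and $\rho$ its homomorphism to $G$.

\medskip\noindent\textbf{Step 1.} \emph{Ordering the critical points.}

Isotope $C$ so that the projection to $I$ is a Morse function on it. In codimension two the critical points can be ordered by index \cite{BP}. Indeed, the descending membrane of a point of index $i$ and the ascending membrane of a point of index $j\ge i$ meet an intermediate copy of $X$ in dimensions $i$ and $3-j$, so they are generically disjoint.

Let $F\subseteq X$ be a level between the indices $1$ and $2$. Let $x$ be the system of belts of the 1-handles of $C$, and $y$ the system of attaching circles of its 2-handles. Restrict $\rho$ to $\pi_1(X\sm F)$. The following properties hold.
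\begin{itemize}
\item[(a)] The system $x$ is a belt system over $\Sigma_0\sqcup U^0$, and $y$ is a belt system over $\Sigma_1\sqcup U^1$. Here $U^s$ is a union of spheres which bound disjoint 3-balls in $X\sm\Sigma_s$. The spheres of $U^0$ correspond to the 0-handles, and those of $U^1$ to the 3-handles.
\item[(b)] For $s=0,1$ the map $\rho\circ\iota_s$ is an isomorphism, where $\iota_s$ is the composite
\[
\pi_1(X\sm\Sigma_s)\longrightarrow\pi_1(X\sm(\Sigma_s\sqcup U^s))\stackrel{\iota}{\longrightarrow}\pi_1(X\sm F)
\]
and the first arrow is defined by making loops miss the 3-balls.
\end{itemize}
Property (b) holds because a loop missing the balls and the handles can be pushed to $X\times\{s\}$ in the complement of $C$.

\medskip\noindent\textbf{Step 2.} \emph{Arranging the handles in cancelling pairs.}

By Cerf's theorem \cite{Cerf}, \cite[Theorem 4.2.12]{GS}, any two ordered handle decompositions of a compact cobordism are related by isotopies, handle slides, and creations and cancellations of pairs of handles. Apply this to our decomposition of the abstract manifold $C\cong\Sigma_0\times I$ and to the decomposition with no handles. Instead of cancelling a pair, we isolate it in a small ball by slides and keep it. A later isotopy that sweeps across this ball is replaced by slides over the pair. We thus reach, without cancellations, a decomposition made of cancelling pairs in disjoint balls.

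Each of these moves can be performed on the embedded data $(F,x,y)$, preserving (a) and (b):
\begin{itemize}
\item Isotopies and slides of handles change $x$ and $y$ by isotopies and slides in $F$. Use isotopy extension and Lemma \ref{lem:belts}(2).
\item A new pair of indices $(0,1)$ adds to $x$ the boundary of a small disk in $F$. A push off of that disk is a compressing disk, and a small unknotted sphere is added to $U^0$. A pair of indices $(2,3)$ does the same to $y$ and $U^1$.
\item A new pair of indices $(1,2)$ is realized by a small trivial stabilization of $F$, with $m$ added to $x$ and $\ell$ added to $y$. This does not change $\pi_1(X\sm F)$.
\end{itemize}

We may therefore assume that $F$ contains disks $\delta_j$, disks $\delta_j'$ and punctured tori $T_i$, all disjoint, with the following properties. The system $x$ consists of one curve inside each $\delta_j$ and one curve $x_i$ in each $T_i$. The system $y$ consists of one curve inside each $\delta'_j$ and one curve $y_i\subseteq T_i$ dual to $x_i$. The spheres of $U^0$ and $U^1$ are those split off by compressing the curves in the $\delta_j$ and the $\delta_j'$ respectively.

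\medskip\noindent\textbf{Step 3.} \emph{Removing the spheres.}

View $F$ as $\Sigma_0\sqcup U^0$ with thin 1-handles attached, and let $U_j=\partial V_j$ be the sphere that corresponds to $\delta_j$. Exactly one handle has a foot on $U_j$. The disk $\delta_j$ consists of the rest of $U_j$, the tube of this handle, and an annulus in $\Sigma_0$. The handles may pass through the 3-balls $V_j$, so we cannot simply cancel them.

Choose an arc $\gamma_j$ from $\delta_j\cap U_j$ to $\delta_j\cap\Sigma_0$, whose interior misses $\Sigma_0$, all the balls and all the handles. Closing it up by a push off of a path in $\delta_j$ gives an element $k_j\in\pi_1(X\sm F)$, based near $\delta_j$. Elements in the image of $\iota_0$ are represented by loops that miss the balls and handles, and $\rho\circ\iota_0$ is onto. By inserting such a loop into $\gamma_j$, we arrange that
\[
\rho(k_j)=1.
\]
Attach a 1-handle $g_j$ along $\gamma_j$ so that $\delta_j$ becomes a punctured torus $R_j$. In the same way, using $\Sigma_1$ and $\iota_1$, attach handles $g_j'$ which turn the $\delta_j'$ into punctured tori $R_j'$. By general position the cores of all the new handles miss each other and the compressing disks of $x$ and $y$. Take the new handles thin, and let $\widehat F$ be the resulting surface.

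We claim that $\rho$ descends to $\pi_1(X\sm\widehat F)$. First, the retraction $(\rho\iota_0)^{-1}\rho:\pi_1(X\sm F)\to\pi_1(X\sm\Sigma_0)$ sends meridians to meridians, so it induces the identity on the common quotient $\pi_1(X)$. Hence $k_j$ is nullhomotopic in $X$, and in particular preserves the orientation of $X$. Since $R_j$ is orientable too, the relation added by $g_j$ is $k_j\mu_jk_j^{-1}=\mu_j$, where $\mu_j$ is a meridian over $\delta_j$. It holds after applying $\rho$. The same is true of $g_j'$, and the claim follows.

Let $\hat x$ consist of $x$ and the belts of the $g_j'$. Compressing $\widehat F$ along $\hat x$ gives $\Sigma_0\sqcup U^0$ with only the handles $g_j$ attached. This surface is isotopic to $\Sigma_0$ across the disjoint 3-balls $V_j\cup g_j$. So $\hat x$ is a belt system over $\Sigma_0$, and its map $\iota$ satisfies $\rho\circ\iota=\rho\circ\iota_0$. As $\iota$ is onto, (b) shows that $\hat x$ is faithful and that $\rho$ is injective on $\pi_1(X\sm\widehat F)$.

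The system $\hat x$ has exactly one curve in each of the disjoint tori $T_i,R_j,R_j'$, and each of these curves has a null dual in its torus. In $T_i$ take $y_i$, which bounds a compressing disk. In $R_j$ take a curve that runs once over $g_j$ and returns through $\delta_j$, crossing the curve of $x$ once. One of its push offs represents $k_j$, which is now trivial. In $R_j'$ take the analogous curve over $g_j'$.

By Lemma \ref{lem:recognize}, $\widehat F$ is isotopic to some $\Sigma_0^{(n)}$, with added tori $T_i,R_j,R_j'$. The same argument, applied to $y$ and the belts of the $g_j$, shows that $\widehat F$ is isotopic to some $\Sigma_1^{(n)}$ with the same added tori.
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{C}]
The implication (3)$\Rightarrow$(4) is clear. Proposition \ref{prop:smooth}, Proposition \ref{prop:middle} and Theorem \ref{A} give (4)$\Rightarrow$(3)$\Rightarrow$(1)$\Rightarrow$(2).

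Assume (2). Give $X\times I$ a decomposition with $n$ cancelling pairs of 2- and 3-handles, located over a ball disjoint from both surfaces. Its middle level is $X\#n(\Stab)$. Let $C$ be the trace of the given isotopy in a collar of this level, extended by a product with $\Sigma_0$ below and with $\Sigma_1$ above. On each side of the collar, the complement of $C$ is obtained from $(X\sm\Sigma_s)\times I$ by attaching 2-handles along trivial circles. Seen from the collar, it is obtained by attaching 3-handles. So both maps $\pi_1(X\sm\Sigma_s)\to\pi_1((X\times I)\sm C)$ are isomorphisms, and (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The trace $C$ of a topological isotopy is a locally flat concordance. Its complement is homeomorphic to $(X\sm\Sigma_0)\times I$, preserving levels, so $C$ is split. Apply Theorem \ref{C} and then Theorem \ref{A}.
\end{proof}

\section{Application: explicit exotic surfaces}\label{sec:appl}

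\subsection{Rim-surgery and its variants}
Let $\Sigma$ be connected, and let $\Sigma'$ be obtained from it by rim-surgery, twist rim-surgery or annulus rim-surgery, under the hypotheses of the stabilization theorems in \cite[Sections 3.1--3.3]{Mal}. These hypotheses imply that $\Sigma$ is orientable and that its group is generated by a meridian. It is shown there, following \cite[Section 3]{BS}, that $\Sigma,\Sigma'$ are trivially internally 1-stably isotopic. Theorem \ref{A}(3) gives the following.

\begin{cor}
The surfaces $\Sigma$ and $\Sigma'$ are isotopic both in $X\#(\Stab)$ and in $X\#\Twist$. \qed
\end{cor}

For rim-surgery on a characteristic surface, \cite{AKMRS} provides the second manifold, and \cite{Mal} provides one of the two, depending on the surgery curve.

\subsection{Nullhomologous tori and spheres}
Let $T\subseteq X$ be a torus with trivial normal bundle and simply connected complement. The construction of \cite{HS}, in the form given in \cite[Section 3.4]{Mal}, assigns a torus $T_K\subseteq\nu T$ to a framing of $T$ and a knot $K$ with an unknotting crossing change.

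\begin{cor}\label{cor:tori}
For every framing, $T_K$ is unknotted in $X\#(\Stab)$ and in $X\#\Twist$.
\end{cor}

\begin{proof}
By \cite[Section 3.6]{BS}, $T_K$ is trivially internally 1-stably isotopic to the unknotted torus. The latter satisfies hypothesis (3) of Theorem \ref{A}.
\end{proof}

Let $S$ be one of the nullhomologous 2-spheres $S_K$ of Bais, Benyahia, Malech and Torres, or $S_n$ of Torres, as defined in \cite[Sections 5.1 and 6.2]{Mal}. The unknotting results of \cite{Mal} with a single stabilization require further assumptions on the tori used in the construction and their framings. These can now be removed.

\begin{cor}
The sphere $S$ becomes unknotted after one trivial internal stabilization. It is also unknotted after one external stabilization with either $\Stab$ or $\Twist$.
\end{cor}

\begin{proof}
Malech shows, without those assumptions, that $S^{(1)}$ is smoothly equivalent to a torus as in Corollary \ref{cor:tori}, in a manifold already stabilized by $\Stab$ \cite[Sections 5.2 and 6.2]{Mal}. So $S^{(1)}$ is unknotted. Now apply Theorem \ref{A}(2) to $S$ and the unknotted sphere.
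\end{proof}

\section{A pair which is not externally stably isotopic}\label{sec:D}

The subgroup of null loops of a surface is unchanged by external stabilization. On the other hand, inequivalent surjections from a surface group to a finite group can become equivalent when a handle is added; compare \cite[Section 6]{DT}. We use this to prove Theorem \ref{D}.

\subsection{The construction}
Let $G$ be the symmetric group on the nine element set $\Z/7\sqcup\{p,q\}$. Let $H\le G$ be the symmetric group on $\Z/7$, and put $\mu=(p\ q)$. Take a closed oriented 4-manifold with fundamental group $G$, and let $X$ be the result of surgery on a loop representing $\mu$. Since $\mu$ normally generates $G$, the manifold $X$ is simply connected. The belt sphere $K\subseteq X$ of the surgery has group $G$ and meridian $\mu$.

For $z_1,\dots,z_r\in H$, let $K(z_1,\dots,z_r)$ be the orientable surface obtained by attaching $r$ disjoint 1-handles to $K$, whose cores represent $z_1,\dots,z_r$ when closed up in a parallel copy of $K$. Each $z_i$ commutes with $\mu$, so the group of this surface is still $G$, and the belts are faithful. Push offs of loops lie in $H\times\langle\mu\rangle$, and projection to $H$ defines
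\[
\lambda:\pi_1(K(z_1,\dots,z_r))\longrightarrow H.
\]
Its kernel is the subgroup of null loops. It kills the belts, so it factors through the fundamental group of an abstract handlebody, sending a free basis to $z_1,\dots,z_r$.

Consider the permutations
\[
\sigma:i\mapsto i+1,\qquad \tau_0=(0\ 1),\qquad \tau_1=(0\ 1)(2\ 3\ 4).
\]
The pair $\sigma,\tau_0$ generates $H$. So does $\sigma,\tau_1$, because $\tau_1^3=\tau_0$. Define $\Sigma_s=K(\sigma,\tau_s)$ for $s=0,1$.

\subsection{Proof of Theorem \ref{D}}
The surface $F=K(\sigma,\tau_0,\tau_1)$ is obtained from $\Sigma_s$ by attaching one handle. Since $\lambda$ is onto for $\Sigma_s$, some path in $\Sigma_s$ between the feet of this handle closes up, over the handle, to a null loop on $F$. Every homotopy class of paths between two distinct points of a surface contains an embedded arc, as one sees by dragging an endpoint. So the belt of the handle has a null dual curve. By Lemma \ref{lem:recognize}, $F$ is isotopic to $\Sigma_s^{(1)}$ for both $s$.

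If $B$ is simply connected, a diffeomorphism $(X\#B,\Sigma_0)\to(X\#B,\Sigma_1)$ restricts to a diffeomorphism $\Sigma_0\to\Sigma_1$ which preserves the subgroups of null loops. In genus two, the hyperelliptic involution commutes up to isotopy with every diffeomorphism \cite{FM}. It therefore suffices to show that this involution preserves $\ker\lambda$ for $\Sigma_0$ but not for $\Sigma_1$.

The involution extends over the handlebody, and up to an inner automorphism it inverts both elements of the free basis. Hence it preserves $\ker\lambda$ for $\Sigma_s$ if and only if some automorphism of $H$ inverts both $\sigma$ and $\tau_s$. All automorphisms of $H$ are inner, and the permutations that conjugate $\sigma$ to $\sigma^{-1}$ are the reflections $i\mapsto t-i$. The reflection $i\mapsto1-i$ inverts $\tau_0$. A reflection inverting $\tau_1$ must preserve $\{0,1\}$ and $\{2,3,4\}$. The first condition forces $t=1$, and then $\{2,3,4\}$ is sent to $\{4,5,6\}$. So no such reflection exists. \qed

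\end{document}
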